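\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}{\Omega}
\newcommand{\pr}{\partial}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\title{A density property for gradients of solutions and generic uniqueness in the Calder\'on problem with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dimension three or higher, the Dirichlet-to-Neumann map does not determine every bounded measurable conductivity. We show that it is nevertheless injective on a set which is residual in each class $a\leq\gamma\leq b$. This holds for scalar and for matrix conductivities, with data on an arbitrary open part of the boundary, and with no diffeomorphism gauge. A generic conductivity is the unique one of least contrast among all those with the same data, and, given its upper bound, it can be recovered by convex optimization. The reason is that, generically, the gradients of solutions are dense in $L^2$ for each of the weights $b-\gamma$ and $\gamma-a$. We also prove generic uniqueness for quasilinear systems with a convex energy, for fully anisotropic elasticity, and for matrix conductivities in $W^{1,p}$, $p\leq n-1$.
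\end{abstract}

\section{Introduction}

Let $\dom\subset\R^n$, $n\geq2$, be a bounded connected Lipschitz domain. Throughout, $\Gamma$ denotes a nonempty open subset of $\pr\dom$, and
\begin{equation}
X_\Gamma=\{f\in C_0^\infty(\R^n):\ \operatorname{supp}f\cap\pr\dom\subset\Gamma\}.
\end{equation}
A \emph{conductivity} is a measurable field $\gamma$ of real symmetric matrices which is bounded and uniformly positive definite. Inequalities between matrices are those of quadratic forms, and we identify a number $c$ with $cI$. The local Dirichlet-to-Neumann map $\Lambda^\Gamma_\gamma$ is equivalent, by polarization, to the energies
\begin{equation}
E_\gamma(f)=\inf_{u-f\in H^1_0(\dom)}\frac12\int_\dom\gamma\nabla u\cdot\nabla u\dd x=\frac12\langle\Lambda^\Gamma_\gamma f,f\rangle,\qquad f\in X_\Gamma.
\end{equation}
We write $S^\Gamma_\gamma$ for the space of minimizers, that is, of solutions to $\nabla\cdot(\gamma\nabla u)=0$ with Dirichlet data in $X_\Gamma$. If $u\in S^\Gamma_\gamma$ has data $f$ and $\gamma'$ is another conductivity, the Dirichlet principle and its dual give the classical inequalities
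\begin{equation}\label{mono}
\int_\dom(\gamma-\gamma\gamma'^{-1}\gamma)\nabla u\cdot\nabla u\dd x
\leq\langle(\Lambda^\Gamma_{\gamma'}-\Lambda^\Gamma_\gamma)f,f\rangle
\leq\int_\dom(\gamma'-\gamma)\nabla u\cdot\nabla u\dd x;
\end{equation}
see \cite{Ik,KSS}, or \eqref{dual} below. If the gradients of solutions were dense in $L^2(\dom;\R^n)$, it would follow at once that $\Lambda^\Gamma_\gamma$ determines $\gamma$. They never are, and since Calder\'on's paper \cite{Ca} the usual substitute has been the linear span of their products. C\^arstea and Feizmohammadi \cite{CF} studied tensor products of gradients of harmonic functions and applied them to a quasilinear system. For two factors, their Theorem 3 identifies the symmetric tensors orthogonal to all products with infinitesimal changes of variables. The analogue for smooth metrics and local data is in \cite{CFKU}.

Calder\'on asked his question for bounded measurable conductivities. In the plane the answer is positive \cite{AP}, up to a change of variables in the matrix case \cite{ALP}. For $n\geq3$, the known positive results require some regularity. Smooth scalar conductivities were treated in \cite{SU}, and uniqueness from full data is now known for scalar conductivities in $W^{1,2}$ \cite{CJLT}. The smooth anisotropic problem was recently solved in \cite{O1}; see also \cite{CFKU}. In Calder\'on's original class the answer has turned out to be negative: there are distinct bounded measurable scalar conductivities with the same full data \cite{O2,CJLT}; see also \cite{Sharp}. For local data there are H\"older continuous anisotropic counterexamples \cite{DKN}. One is then led to ask which behavior is typical of a rough conductivity.

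\subsection{Our result}

Fix $0<a<b$ and let $\M(a,b)$ be the set of conductivities with $a\leq\gamma\leq b$. Let $K$ be a closed set of symmetric matrices between $a$ and $b$ which contains $a$ and $b$. We denote by $\M(K)$ the set of conductivities with values in $K$. It is complete for the $L^1$ distance. The main examples are the whole of $\M(a,b)$, its scalar elements, and the two-phase media, for which $K=\{a,b\}$.

Let $\U(a,b)$ be the set of those $\gamma\in\M(a,b)$ such that, for every $\Gamma$ and every conductivity $\gamma'$,
\begin{equation}\label{unique}
\Lambda^\Gamma_{\gamma'}=\Lambda^\Gamma_\gamma\quad\text{and}\quad(\gamma'\geq a\ \text{ or }\ \gamma'\leq b)\qquad\Longrightarrow\qquad\gamma'=\gamma\ \text{ a.e.}
\end{equation}
Here $\gamma'$ is an arbitrary matrix conductivity, and it need only obey one of the two bounds.

\begin{thm}\label{main}
\begin{enumerate}
\item[(i)] For $n\geq2$ and any $K$ as above, $\U(a,b)$ contains a dense $G_\delta$ subset of $\M(K)$. Every element of $\M(K)$ can be brought into this subset by changing it on a set of arbitrarily small measure.
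\item[(ii)] For $n\geq3$ and $1\leq p\leq n-1$, $\U(a,b)$ contains a dense $G_\delta$ subset of $\M(a,b)\cap W^{1,p}(\dom)$, with the $W^{1,p}$ distance. The same holds within the scalar elements of this space.
\end{enumerate}
\end{thm}

The next statement involves no a priori knowledge of the bounds. By the \emph{contrast} of $\gamma$ we mean $\|\gamma\|_{L^\infty}\|\gamma^{-1}\|_{L^\infty}$, computed with the operator norm.

\begin{cor}\label{inj}
For every $\Gamma$, the map $\gamma\mapsto\Lambda^\Gamma_\gamma$ is injective on $\U=\bigcup_{a<b}\U(a,b)$. Each $\gamma\in\U$ is the unique conductivity of least contrast among all conductivities with local Dirichlet-to-Neumann map $\Lambda^\Gamma_\gamma$.
\end{cor}

\begin{proof}
Suppose $\gamma\in\U(a,b)$ and $\gamma'\in\U(a',b')$ have the same data. By symmetry we may assume $a'\geq a$, and then \eqref{unique} applies. If $\gamma'\neq\gamma$ is any conductivity with the same data as $\gamma$, it violates both bounds in \eqref{unique}, so its contrast exceeds $b/a$.
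\end{proof}

Theorem \ref{main}(i) comes from a density property in which no products are needed.

\begin{thm}\label{density}
There is a $G_\delta$ set $\G\subset\M(K)$, which can be reached from any element of $\M(K)$ by a change on a set of arbitrarily small measure, with the following property. Let $\gamma\in\G$, let $\Gamma$ be arbitrary, and let $\omega$ be either $b-\gamma$ or $\gamma-a$. For every $\xi\in L^2(\dom;\R^n)$ there are $u_k\in S^\Gamma_\gamma$ such that
\begin{equation}
\nabla u_k\to\xi\ \text{ in measure},\qquad\int_\dom\omega(\nabla u_k-\xi)\cdot(\nabla u_k-\xi)\dd x\to0.
\end{equation}
\end{thm}

Note that the two weights add up to a constant, for which density is impossible. For products of two gradients, Theorem \ref{density} has the following consequence. Let $\gamma\in\G$, and let $C$ be a bounded symmetric matrix field with $C\leq M\omega$ for some constant $M>0$. Then
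\begin{equation}\label{products}
\int_\dom C:\nabla u\otimes\nabla u\dd x\geq0\quad\forall u\in S^\Gamma_\gamma\qquad\Longrightarrow\qquad C\geq0\ \text{ a.e.}
\end{equation}
Indeed, Fatou's lemma gives, for each $\xi\in L^2(\dom;\R^n)$,
\[
\int_\dom(M\omega-C)\xi\cdot\xi\dd x\leq\liminf_k\int_\dom(M\omega-C)\nabla u_k\cdot\nabla u_k\dd x\leq\int_\dom M\omega\xi\cdot\xi\dd x.
\]
This yields a converse to the monotonicity of $\gamma\mapsto\Lambda^\Gamma_\gamma$.

\begin{cor}\label{order}
Let $\gamma\in\G$ and let $\gamma'$ be a conductivity. If $\gamma'\leq b$ and $\Lambda^\Gamma_{\gamma'}\geq\Lambda^\Gamma_\gamma$, then $\gamma'\geq\gamma$. If $\gamma'\geq a$ and $\Lambda^\Gamma_{\gamma'}\leq\Lambda^\Gamma_\gamma$, then $\gamma'\leq\gamma$.
\end{cor}

\begin{proof}
Combine \eqref{mono} and \eqref{products}. In the first case take $C=\gamma'-\gamma\leq b-\gamma$. In the second take $C=\gamma\gamma'^{-1}\gamma-\gamma\leq a^{-1}\gamma(\gamma-a)\leq\frac ba(\gamma-a)$, which gives $\gamma'^{-1}\geq\gamma^{-1}$.
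\end{proof}

When the data are equal, the conclusion of either half of Corollary \ref{order} supplies the bound required by the other half. Hence $\G\subset\U(a,b)$, and Theorem \ref{main}(i) is reduced to Theorem \ref{density}.

Let us indicate the limits of these results. For $n\geq3$ and $b/a$ large, ``dense $G_\delta$'' cannot be replaced by ``open and dense'' in Theorem \ref{main}(i), even for scalars. Indeed, rescaled copies of the two conductivities of \cite[Theorem 1.2]{CJLT} may be pasted into an arbitrarily small ball of any medium, so nonuniqueness is also dense. For matrices $\gamma'$, the one-sided bound in \eqref{unique} cannot be dropped, because of changes of variables. We do not know whether it can be dropped when $n\geq3$ and both $\gamma$ and $\gamma'$ are scalar. Finally, the theorems concern generic conductivities. They do not assert that a given smooth conductivity is determined among measurable ones.

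The proofs use no complex geometrical optics solutions, and unique continuation is applied only to equations with constant coefficients. The combination of energy inequalities with Runge approximation goes back to Kohn and Vogelius \cite{KV1}. It was developed into the methods of localized potentials and monotonicity in \cite{Ge,HU}; see \cite{GJZ} for anisotropic inclusions and \cite{CFPPT} for monotonicity in nonlinear media. These methods need the difference of two conductivities to have a sign on a region that can be reached from the boundary. The observation made here is that this sign comes for free on a thin connected network filled with one of the extreme materials. Such a network can be inserted into any medium, it gives access to every point, and any finite amount of the information it provides survives small perturbations. The statement on modifying a set of small measure is in the spirit of Alberti's theorem on gradients \cite{Alb}, which we do not use.

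Section \ref{construction} constructs fields with prescribed values on finitely many cubes, and section \ref{category} contains the category argument that proves Theorem \ref{density}. Both are written for systems with a convex energy, since this costs nothing more. The resulting uniqueness theorem for quasilinear systems and for elasticity is in section \ref{systems}. Section \ref{convex} gives the reconstruction procedure. Theorem \ref{main}(ii) requires a one-dimensional network and a different argument, which is found in section \ref{sobolev}.

\section{Construction of fields with prescribed values on cubes}\label{construction}

From here through section \ref{systems}, the functions $u$ and the elements of $X_\Gamma$ take values in $\R^N$. The symbol $Du$ stands either for $\nabla u$, with values in $V=\R^{N\times n}$, or, when $N=n$, for the symmetric part of $\nabla u$, with values in the space $V$ of symmetric matrices. We fix any inner product on $V$. In both cases $\|Du\|_{L^2}$ is an equivalent norm on $H^1_0(\dom;\R^N)$, by the inequalities of Poincar\'e and Korn.

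We call $w$ \emph{$D$-harmonic} in an open set if $\int Dw\cdot Dv\dd x=0$ for all test functions $v$ in that set. This is an elliptic system with constant coefficients, so its solutions are real analytic. In this section $Q$ is a finite union of pairwise disjoint closed cubes $Q_j\subset\dom$. Since $n\geq2$, a path in $\dom$ can be diverted around each cube, so $\dom\setminus Q$ is connected. We recall the Runge property in the form that we need.

\begin{lem}\label{runge}
Let $w\in H^1(\operatorname{int}Q;\R^N)$ be $D$-harmonic and let $\delta>0$. There is $z\in X_\Gamma+H^1_0(\dom)$, $D$-harmonic in $\dom$, such that $\|Dz-Dw\|_{L^2(Q)}<\delta$.
\end{lem}

\begin{proof}
Suppose $F\in L^2(Q;V)$ is orthogonal to $Dz$ for all $D$-harmonic $z\in X_\Gamma+H^1_0(\dom)$. We must show that it is orthogonal to $Dw$. Let $\varphi\in H^1_0(\dom)$ solve
\begin{equation}\label{adjoint}
\int_\dom D\varphi\cdot Dv\dd x=\int_QF\cdot Dv\dd x,\qquad v\in H^1_0(\dom).
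\end{equation}
Both sides vanish when $v$ is one of the functions $z$. Every $f\in X_\Gamma$ differs from such a $z$ by an element of $H^1_0(\dom)$, so \eqref{adjoint} holds for $v\in X_\Gamma$ as well.

Take a ball $B$ centered on $\Gamma$, with $B\cap\pr\dom\subset\Gamma$ and $B\cap Q=\emptyset$. The extension of $\varphi$ by zero is $D$-harmonic in the connected open set $B\cup(\dom\setminus Q)$, and it vanishes on the nonempty open set $B\setminus\overline\dom$. Therefore $\varphi=0$ on $\dom\setminus Q$, and $\varphi\in H^1_0(\operatorname{int}Q)$. Using in \eqref{adjoint} an extension of $w$ to $H^1_0(\dom)$, we find
\[
\int_QF\cdot Dw\dd x=\int_QD\varphi\cdot Dw\dd x=0.\qedhere
\]
\end{proof}

A pair $(u,\sigma)$ will be called \emph{admissible} for $\Gamma$ if $u\in X_\Gamma+H^1_0(\dom)$, $\sigma\in L^2(\dom;V)$, and
\begin{equation}
\int_\dom\sigma\cdot Dv\dd x=0,\qquad\forall v\in H^1_0(\dom).
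\end{equation}
This notion does not involve any coefficients.

\begin{prop}\label{pairs}
Let $c,\delta>0$, and let $\xi,\eta:Q\to V$ be constant on each $Q_j$. There is an admissible pair $(u,\sigma)$ such that
\begin{equation}
\sigma=cDu\ \text{ on }\dom\setminus Q,\qquad\|Du-\xi\|_{L^2(Q)}<\delta,\qquad\|\sigma-\eta\|_{L^2(Q)}<c\delta.
\end{equation}
\end{prop}

\begin{proof}
Let $u_0\in H^1_0(\dom)$ solve
\begin{equation}\label{polar}
c\int_\dom Du_0\cdot Dv\dd x=-\int_Q(\eta-c\xi)\cdot Dv\dd x,\qquad v\in H^1_0(\dom).
\end{equation}
The right hand side vanishes for $v\in C_0^\infty(\operatorname{int}Q_j)$, so $u_0$ is $D$-harmonic inside each cube. Choose a function $\ell$ on $Q$, linear on each cube, with $D\ell=\xi$. Apply Lemma \ref{runge} to $w=\ell-u_0$, and set
\[
u=u_0+z,\qquad\sigma=cDu+\one_Q(\eta-c\xi).
\]
This pair is admissible by \eqref{polar}. On $Q$ we have $Du-\xi=Dz-Dw$ and $\sigma-\eta=c(Du-\xi)$.
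\end{proof}

The size of $Du$ on $\dom\setminus Q$ is not controlled. We will arrange that it only enters through terms that vanish or have a favorable sign.

\section{The density property for a generic medium}\label{category}

An \emph{energy density} is a function $W:\dom\times V\to[0,\infty)$ which is measurable in $x$, convex in the second variable, and satisfies $W(x,0)=0$. Densities that agree for almost every $x$ are identified. We omit $x$ from the notation inside integrals, and define
\[
E_W(f)=\inf_{u-f\in H^1_0(\dom)}\int_\dom W(Du)\dd x,\qquad
W^*(x,\eta)=\sup_{\xi\in V}\,(\xi\cdot\eta-W(x,\xi)).
\]

Put $q_c(\xi)=\frac c2|\xi|^2$, so that $q_c^*=q_{1/c}$. The convex functions $w$ on $V$ with $q_a\leq w\leq q_b$ form a compact metrizable space under locally uniform convergence. Let $\K$ be a closed subset of this space which contains $q_a$ and $q_b$. We denote by $\M(\K)$ the set of energy densities with $W(x,\cdot)\in\K$ almost everywhere, with the topology of convergence in measure of the maps $x\mapsto W(x,\cdot)$. It is completely metrizable. The space $\M(K)$ of the introduction corresponds to $N=1$ and $W(x,\xi)=\frac12\gamma(x)\xi\cdot\xi$.

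For $W\in\M(\K)$ we have $q_{1/b}\leq W^*\leq q_{1/a}$. We will use two continuity properties of the integrals $\int_\dom W(\xi)\dd x$ and $\int_\dom W^*(\xi)\dd x$.
\begin{itemize}
\item[(C1)] For fixed $W$, they are continuous in $\xi\in L^2(\dom;V)$, since the integrands are continuous in $\xi$ and have quadratic growth.
\item[(C2)] For fixed $\xi\in L^2(\dom;V)$, they are continuous in $W\in\M(\K)$. Indeed, the supremum defining $w^*(\eta)$ is attained in the ball of radius $2|\eta|/a$, so locally uniform convergence of $w$ implies convergence of $w^*$. Dominated convergence along almost everywhere convergent subsequences then applies.
\end{itemize}

For $\xi,\eta\in L^2(\dom;V)$ let
\begin{equation}
g_W(\xi,\eta)=\int_\dom\big(W(\xi)+W^*(\eta)-\xi\cdot\eta\big)\dd x.
\end{equation}
The integrand is nonnegative, and it measures the error in the constitutive law, as in \cite{KV2}. If $(u,\sigma)$ is admissible, $u$ has Dirichlet data $f$, and $W'$ is any energy density, then
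\begin{equation}\label{dual}
\int_\dom\sigma\cdot Du\dd x-\int_\dom W'^*(\sigma)\dd x\leq E_{W'}(f)\leq\int_\dom W'(Du)\dd x.
\end{equation}
For the first inequality, integrate $W'(Dv)\geq\sigma\cdot Dv-W'^*(\sigma)$ and note that $\int\sigma\cdot Dv\dd x$ is the same for all $v$ with data $f$. When $W'=W$, the two ends of \eqref{dual} differ by $g_W(Du,\sigma)$.

\begin{prop}\label{generic}
There is a $G_\delta$ set $\G\subset\M(\K)$, which can be reached from any element of $\M(\K)$ by a change on a set of arbitrarily small measure, with the following property. For every $W\in\G$, every $\Gamma$ and every $\xi\in L^2(\dom;V)$ there are admissible pairs $(u_k,\sigma_k)$ and $(v_k,\tau_k)$ such that
\begin{equation}\label{gaps}
g_W(Du_k,\sigma_k)\to0,\qquad g_W(Dv_k,\tau_k)\to0,
\end{equation}
\begin{equation}\label{stiff}
Du_k\to\xi\ \text{ in measure},\qquad\int_\dom(q_b-W)(Du_k)\dd x\to\int_\dom(q_b-W)(\xi)\dd x,
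\end{equation}
\begin{equation}\label{soft}
\tau_k\to\xi\ \text{ in measure},\qquad\int_\dom(q_a^*-W^*)(\tau_k)\dd x\to\int_\dom(q_a^*-W^*)(\xi)\dd x.
\end{equation}
\end{prop}

\begin{proof}
Fix $\Gamma$, $\xi\in L^2(\dom;V)$ and $\epsilon>0$. Let $A(\Gamma,\xi,\epsilon)$ be the set of $W\in\M(\K)$ for which some admissible pair $(u,\sigma)$ satisfies
\begin{multline}\label{test}
g_W(Du,\sigma)+\int_\dom\min(1,|Du-\xi|)\dd x\\
+\left|\int_\dom\big((q_b-W)(Du)-(q_b-W)(\xi)\big)\dd x\right|<\epsilon.
\end{multline}
Define $A^*(\Gamma,\xi,\epsilon)$ in the same way, replacing $Du$ by $\sigma$ in the last two terms and $q_b-W$ by $q_a^*-W^*$. For a fixed pair the left hand side is continuous in $W$, by (C2). Both sets are therefore open.

We claim that they are dense for the stronger distance
\[
d_0(W,W')=|\{x\in\dom:W(x,\cdot)\neq W'(x,\cdot)\}|.
\]
Let $W\in\M(\K)$. Enumerate a countable dense subset of $V$, and let $\eta(x)$ be its first element for which
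\[
W(x,\xi(x))+W^*(x,\eta(x))-\xi(x)\cdot\eta(x)<\frac{\epsilon}{2|\dom|}.
\]
Such an element exists, since the left hand side is continuous in $\eta$ and vanishes at any subgradient of $W(x,\cdot)$ at $\xi(x)$. The field $\eta$ is measurable, and $W^*\geq q_{1/b}$ gives $|\eta|\leq C(1+|\xi|)$. Thus $\eta\in L^2$ and $g_W(\xi,\eta)\leq\epsilon/2$.

Choose finite unions $Q^k$ of disjoint closed cubes in $\dom$, with $|\dom\setminus Q^k|\to0$, and fields $\xi_k,\eta_k$, constant on each cube and zero off $Q^k$, with $\xi_k\to\xi$ and $\eta_k\to\eta$ in $L^2$. Slightly shrunken dyadic cubes will do. Proposition \ref{pairs}, with $c=b$ and $\delta=1/k$, gives admissible pairs $(u_k,\sigma_k)$ such that
\[
\sigma_k=bDu_k\ \text{ off }Q^k,\qquad\one_{Q^k}Du_k\to\xi,\quad\one_{Q^k}\sigma_k\to\eta\quad\text{in }L^2.
\]
Let $W_k=W$ on $Q^k$ and $W_k=q_b$ on $\dom\setminus Q^k$. Then $W_k\in\M(\K)$ and $d_0(W_k,W)\to0$. For $W_k$, the integrands of the first and third terms in \eqref{test} vanish identically off $Q^k$. Hence, by (C1),
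\[
g_{W_k}(Du_k,\sigma_k)=g_W(\one_{Q^k}Du_k,\one_{Q^k}\sigma_k)\to g_W(\xi,\eta)\leq\epsilon/2,
\]
and the third term equals
\[
\left|\int_\dom\big((q_b-W)(\one_{Q^k}Du_k)-(q_b-W)(\one_{Q^k}\xi)\big)\dd x\right|\to0.
\]
The second term also tends to zero. So $W_k\in A(\Gamma,\xi,\epsilon)$ for large $k$.

For $A^*$ we exchange the roles of the two fields. Since $W^{**}=W\geq q_a$, the same selection gives $\zeta\in L^2$ with $g_W(\zeta,\xi)\leq\epsilon/2$. Proposition \ref{pairs}, now with $c=a$, gives admissible pairs with $\sigma_k=aDu_k$ off $Q^k$, and with $\one_{Q^k}Du_k\to\zeta$ and $\one_{Q^k}\sigma_k\to\xi$ in $L^2$. We take $W_k=W$ on $Q^k$ and $W_k=q_a$ elsewhere. The first and third integrands again vanish off $Q^k$, and (C1) shows that $W_k\in A^*(\Gamma,\xi,\epsilon)$ for large $k$. This proves the claim.

Let $\G$ be the intersection of all the sets $A(\Gamma,\xi,1/m)$ and $A^*(\Gamma,\xi,1/m)$, where $m$ is a positive integer, $\Gamma$ belongs to a countable base of $\pr\dom$, and $\xi$ belongs to a countable dense subset of $L^2(\dom;V)$. This is a $G_\delta$ set.

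The distance $d_0$ is complete: by the Borel--Cantelli lemma, a Cauchy sequence has a subsequence that is eventually constant at almost every $x$. Each of the sets being intersected is open and dense for $d_0$, so by Baire's theorem $\G$ is dense for $d_0$. In particular it is dense in $\M(\K)$. Properties \eqref{gaps}--\eqref{soft} hold by construction for the chosen $\Gamma$ and $\xi$. They extend to all $\Gamma$ by inclusion, and to all $\xi$ by (C1) and a diagonal argument.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
Let $W(x,\xi)=\frac12\gamma(x)\xi\cdot\xi$ belong to $\G$. For an admissible pair $(u,\sigma)$ with data $f$, let $\hat u\in S^\Gamma_\gamma$ be the solution with the same data. By \eqref{dual},
\[
\frac12\|\gamma^{1/2}\nabla(u-\hat u)\|_{L^2}^2=\int_\dom W(\nabla u)\dd x-E_\gamma(f)\leq g_W(\nabla u,\sigma),
\]
and we also have $g_W(\nabla u,\sigma)=\frac12\|\gamma^{-1/2}(\sigma-\gamma\nabla u)\|^2_{L^2}$. Therefore \eqref{gaps} implies that $\nabla\hat u_k-\nabla u_k\to0$ and $\gamma\nabla\hat v_k-\tau_k\to0$ in $L^2$.

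Convergence in measure together with convergence of the $L^2$ norms implies convergence in $L^2$. Thus \eqref{stiff} gives $(b-\gamma)^{1/2}(\nabla u_k-\xi)\to0$ in $L^2$, and the solutions $\hat u_k$ have the required properties for $\omega=b-\gamma$.

For $\omega=\gamma-a$, apply \eqref{soft} with $\gamma\xi$ in place of $\xi$. In the same way, $\nabla\hat v_k\to\xi$ in measure and $(a^{-1}-\gamma^{-1})^{1/2}\gamma(\nabla\hat v_k-\xi)\to0$ in $L^2$. This suffices, because $\gamma(a^{-1}-\gamma^{-1})\gamma\geq\gamma-a$.
\end{proof}

\section{An application to quasilinear systems and to elasticity}\label{systems}

When $W\in\M(\K)$ is differentiable in its second variable, the minimizers defining $E_W(f)$ solve the quasilinear system
\begin{equation}
D^*\big(\pr_\xi W(x,Du)\big)=0,\qquad u|_{\pr\dom}=f.
\end{equation}
The Dirichlet-to-Neumann map $\Lambda_W$ of this system is the derivative of $E_W$. Its restriction to $\Gamma$ therefore determines $E_W(f)=\int_0^1\langle\Lambda_W(tf),f\rangle\dd t$ for $f\in X_\Gamma$, and we state the result in terms of the energies. Let $\G\subset\M(\K)$ be the dense $G_\delta$ set of Proposition \ref{generic}.

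\begin{thm}\label{nonlinear}
Let $W\in\G$, let $\Gamma$ be arbitrary, and let $W'$ be any energy density.
\begin{enumerate}
\item[(i)] If $W'\leq q_b$ and $E_{W'}\geq E_W$ on $X_\Gamma$, then $W'\geq W$.
\item[(ii)] If $W'\geq q_a$ and $E_{W'}\leq E_W$ on $X_\Gamma$, then $W'\leq W$.
\item[(iii)] If $E_{W'}=E_W$ on $X_\Gamma$, and either $W'\leq q_b$ or $W'\geq q_a$, then $W'=W$.
\end{enumerate}
The conclusions hold for almost every $x\in\dom$, on all of $V$.
\end{thm}

\begin{proof}
Let $\xi\in L^2(\dom;V)$ and take the pairs given by Proposition \ref{generic}.

In case (i), let $f_k$ be the Dirichlet data of $u_k$. By \eqref{dual},
\[
\int_\dom W'(Du_k)\dd x\geq E_{W'}(f_k)\geq E_W(f_k)\geq\int_\dom W(Du_k)\dd x-g_W(Du_k,\sigma_k).
\]
The function $q_b-W'$ is nonnegative and continuous in its second variable. Fatou's lemma, \eqref{gaps} and \eqref{stiff} then give
\[
\int_\dom(q_b-W')(\xi)\dd x\leq\liminf_k\int_\dom(q_b-W')(Du_k)\dd x\leq\int_\dom(q_b-W)(\xi)\dd x.
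\]
Choose $\xi=\one_S\xi_0$, with $S\subset\dom$ measurable and $\xi_0$ in a countable dense subset of $V$. It follows that $W'\geq W$.

In case (ii), let $f_k$ be the Dirichlet data of $v_k$. Now \eqref{dual} gives
\[
\int_\dom\big(\tau_k\cdot Dv_k-W'^*(\tau_k)\big)\dd x\leq E_{W'}(f_k)\leq E_W(f_k)\leq\int_\dom W(Dv_k)\dd x,
\]
that is,
\[
\int_\dom W'^*(\tau_k)\dd x\geq\int_\dom W^*(\tau_k)\dd x-g_W(Dv_k,\tau_k).
\]
Since $0\leq W'^*\leq q_a^*$, the previous argument applies to $q_a^*-W'^*$, with \eqref{soft} in place of \eqref{stiff}. It shows that $W'^*\geq W^*$. Taking conjugates, we obtain $W'\leq W$.

For (iii), the conclusion of (i) implies $W'\geq q_a$ and that of (ii) implies $W'\leq q_b$. So both parts apply as soon as one does.
\end{proof}

Theorem \ref{nonlinear} recovers the whole constitutive law, for arbitrarily large gradients and with no regularity in $x$. By comparison, higher order linearization, as used in \cite{CF,CFKKU}, recovers Taylor coefficients of a smooth law.

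If $D$ is the symmetric gradient and $\K$ consists of all quadratic forms between $q_a$ and $q_b$, we obtain generic uniqueness for the static inverse problem of linear elasticity. For $n=3$ this means that all $21$ measurable elastic moduli are determined. For comparison, piecewise constant anisotropic tensors were treated in \cite{CHN}.

\section{An application to reconstruction}\label{convex}

We return to conductivities. The energy $E_{\gamma'}(f)$ makes sense for all measurable $0\leq\gamma'\leq b$. As an infimum of linear functionals of $\gamma'$, it is concave and weak-$*$ upper semicontinuous. Lower bounds on it are thus convex constraints, a fact used in \cite{BK}. Harrach \cite{Ha} showed that the Calder\'on problem with finitely many unknowns is equivalent to a convex program. For generic conductivities there is a result of this kind with infinitely many unknowns and an explicit cost.

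Let $(f_j)$ be dense in $X_\Gamma$ for the $H^1(\dom)$ norm. Suppose that at stage $k$ we are given numbers $e_{jk}$ with $|e_{jk}-E_\gamma(f_j)|\leq\delta_k$ for $1\leq j\leq k$, where $\delta_k\to0$. In this section $|\cdot|$ is the Frobenius norm.

\begin{thm}
Let $\gamma\in\G\subset\M(K)$. The convex problem
\begin{equation}
\text{minimize }\int_\dom|\gamma'|^2\dd x\quad\text{subject to}\quad0\leq\gamma'\leq b,\quad E_{\gamma'}(f_j)\geq e_{jk}-\delta_k\ \ (j\leq k)
\end{equation}
has a unique solution $\gamma_k$, and $\gamma_k\to\gamma$ strongly in $L^2(\dom)$.
\end{thm}

\begin{proof}
The feasible set is convex, weak-$*$ compact, and contains $\gamma$. So $\gamma_k$ exists, is unique, and satisfies $\|\gamma_k\|_{L^2}\leq\|\gamma\|_{L^2}$.

Let $\gamma_\infty$ be the weak-$*$ limit of a subsequence. By upper semicontinuity, $E_{\gamma_\infty}(f_j)\geq E_\gamma(f_j)$ for all $j$. Both energies are bounded quadratic forms on $H^1(\dom)$, so the inequality holds on all of $X_\Gamma$. Theorem \ref{nonlinear}(i), which allows $\gamma_\infty$ to be degenerate, gives $\gamma_\infty\geq\gamma$. The Frobenius product of two nonnegative matrices is nonnegative, so
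\[
|\gamma_\infty|^2\geq|\gamma|^2+|\gamma_\infty-\gamma|^2.
\]
As $\|\gamma_\infty\|_{L^2}\leq\|\gamma\|_{L^2}$, we have $\gamma_\infty=\gamma$. Thus the whole sequence converges weakly to $\gamma$, and the bound on its norms makes the convergence strong.
\end{proof}

\section{The case of conductivities with one derivative}\label{sobolev}

Let $n\geq3$. The walls between the cubes of section \ref{construction} cannot be inserted at small cost in $W^{1,p}$. We replace them with thin tubes, and use Green's functions in place of Proposition \ref{pairs}.

Let $G_\gamma$ be the Dirichlet Green's function of $\gamma$ in $\dom$, and put
\[
\rho(\gamma,\gamma')=\|G_\gamma-G_{\gamma'}\|_{L^1(\dom\times\dom)}.
\]
We use the following classical facts about a fixed class $\M(a',b')$.
\begin{itemize}
\item[(F1)] We have $0\leq G_\gamma(x,y)\leq C|x-y|^{2-n}$, with $C$ uniform over the class. The functions $G_\gamma$ are equicontinuous on compact subsets of $\dom\times\dom$ that avoid the diagonal \cite{GW}.
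\item[(F2)] The class is sequentially compact for $H$-convergence, and $L^1$ convergence implies $H$-convergence to the same limit. Under $H$-convergence, the solutions with a fixed source and fixed Dirichlet data converge weakly in $H^1$, and their fluxes converge weakly in $L^2$. A symmetric conductivity is determined by its Dirichlet solution operator \cite[Chapter 1]{All}.
\end{itemize}
It follows that $\rho$ is a distance. It also follows that $H$-convergence implies convergence for $\rho$, since (F1) upgrades weak convergence of the Green's functions to convergence in $L^1$. Finally, $H$-convergence implies convergence of each energy $E_\gamma(f)=\frac12\int_\dom\gamma\nabla u\cdot\nabla f\dd x$.

Call an open set $P\subset\dom$ a \emph{network attached to $\Gamma$} if there is a ball $B$, centered on $\Gamma$, such that $B\cap\pr\dom\subset\Gamma$, $B\cap\dom\subset P$, and $P\cup B$ is connected.

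\begin{lem}\label{network}
Let $P$ be a network attached to $\Gamma$, and let $\gamma,\gamma'$ be conductivities with $\Lambda^\Gamma_\gamma=\Lambda^\Gamma_{\gamma'}$. Suppose that $\gamma$ equals a scalar constant $c$ on $P$, and that either $\gamma'\geq c$ on $P$ or $\gamma'\leq c$ on $P$. Then $\gamma'=c$ on $P$, and $G_\gamma=G_{\gamma'}$ on $P\times P$ off the diagonal.
\end{lem}

\begin{proof}
Let $B_0$ be a ball with closure in $P$, let $e\in\R^n$, and put $S=B_0\cup(\dom\setminus P)$. We first show that there are $u_k\in S^\Gamma_\gamma$ with
\begin{equation}\label{localized}
\nabla u_k\to\one_{B_0}e\quad\text{in }L^2(S).
\end{equation}
Suppose that $F\in L^2(S;\R^n)$ is orthogonal to the gradients of all elements of $S^\Gamma_\gamma$. Let $\varphi\in H^1_0(\dom)$ solve
\[
\int_\dom\gamma\nabla\varphi\cdot\nabla v\dd x=\int_SF\cdot\nabla v\dd x,\qquad v\in H^1_0(\dom).
\]
As in Lemma \ref{runge}, this identity also holds for $v\in X_\Gamma$. The extension of $\varphi$ by zero is thus harmonic in the connected set $(P\cup B)\setminus\overline{B_0}$. It vanishes on $B\setminus\overline\dom$, hence on all of that set, and so $\varphi|_{B_0}\in H^1_0(B_0)$. Taking $v\in C_0^\infty(P)$ equal to $e\cdot x$ on $B_0$, we get
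\[
\int_{B_0}F\cdot e\dd x=c\int_{B_0}\nabla\varphi\cdot e\dd x=0.
\]
This proves \eqref{localized}.

Now insert $u_k$ into \eqref{mono}, whose middle term is zero. Suppose $\gamma'\leq c$ on $P$. In the integral on the right, the contribution of $P\setminus B_0$ is nonpositive and that of $\dom\setminus P$ tends to zero. Hence $\int_{B_0}(\gamma'-c)e\cdot e\dd x\geq0$. If instead $\gamma'\geq c$ on $P$, the integral on the left gives in the same way $\int_{B_0}(c-c^2\gamma'^{-1})e\cdot e\dd x\leq0$. In either case $\gamma'=c$ on $P$, since $B_0$ and $e$ are arbitrary.

Next let $f\in C_0^\infty(B)$, and let $u,u'$ be the solutions for $\gamma,\gamma'$ with Dirichlet data $f$. Equality of the Dirichlet-to-Neumann maps says that $u-u'\in H^1_0(\dom)$, extended by zero, is harmonic in $B$. It is also harmonic in $P$, so $u=u'$ on $P$.

Finally, let $s\in C_0^\infty(P)$, and let $\psi,\psi'\in H^1_0(\dom)$ be the solutions for $\gamma,\gamma'$ with source $s$. Since $\int_\dom\gamma\nabla\psi\cdot\nabla u\dd x=0$, we have
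\[
c\int_\dom\nabla\psi\cdot\nabla f\dd x=\int_\dom\gamma\nabla\psi\cdot\nabla(f-u)\dd x=\int_\dom s\,(f-u)\dd x.
\]
The same identity holds for $\psi'$ and $u'$, with the same right hand side. Therefore $\psi-\psi'$, extended by zero, is harmonic in $B$ as well as in $P$, and it vanishes on $P$. As $s$ is arbitrary, the Green's functions agree on $P\times P$.
\end{proof}

Lemma \ref{network} already gives explicit examples. If $\gamma=a$ on a dense network attached to $\Gamma$, then $\Lambda^\Gamma_\gamma$ determines $\gamma$ among all conductivities $\gamma'\geq a$, whatever values $\gamma$ takes elsewhere. Such a network may have arbitrarily small measure.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $Y$ be $\M(a,b)\cap W^{1,p}(\dom)$ or its subset of scalar conductivities. It is a complete metric space. Fix $\Gamma$, an integer $m\geq1$, and $c\in\{a,b\}$. Put $\mathcal N=\M(a,mb)$ if $c=a$, and $\mathcal N=\M(a/m,b)$ if $c=b$. Define
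\[
O(\Gamma,m,c)=\{\gamma\in Y:\ \rho(\gamma,\gamma')<1/m\ \text{ for all }\gamma'\in\mathcal N\text{ with }\Lambda^\Gamma_{\gamma'}=\Lambda^\Gamma_\gamma\}.
\]

This set is open. Indeed, suppose that $\gamma_k\to\gamma$ in $Y$, and that $\gamma_k'\in\mathcal N$ has the same data as $\gamma_k$, with $\rho(\gamma_k,\gamma_k')\geq1/m$. A subsequence of $(\gamma_k')$ $H$-converges to some $\gamma'\in\mathcal N$. In the limit we find $\Lambda^\Gamma_{\gamma'}=\Lambda^\Gamma_\gamma$ and $\rho(\gamma,\gamma')\geq1/m$, so $\gamma\notin O(\Gamma,m,c)$.

To prove that it is dense, we first note that there is $\delta>0$ with the following property. If two elements of $\mathcal N$ have Green's functions that agree on $P\times P$, and every point of $\dom$ is within distance $\delta$ of $P$, then their distance $\rho$ is less than $1/m$. This follows from (F1). The pointwise bound makes the integral over a small neighborhood of the diagonal and of the boundary of $\dom\times\dom$ uniformly small, and equicontinuity handles the compact set that remains.

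Choose $x_0\in\Gamma$ and a finite union $Z\ni x_0$ of closed segments such that $Z\setminus\{x_0\}$ is a connected subset of $\dom$ that comes within distance $\delta$ of every point of $\dom$. This is possible since $\dom$ is connected and contains a cone with vertex $x_0$. For $k\geq2$ set
\[
\chi_k(x)=\min\left\{1,\max\left\{0,\frac{-\log(k\operatorname{dist}(x,Z))}{\log k}\right\}\right\}.
\]
Then $\chi_k=1$ within distance $k^{-2}$ of $Z$, and $\chi_k=0$ beyond distance $k^{-1}$. The $r$-neighborhood of $Z$ has measure $O(r^{n-1})$, so
\[
\int|\nabla\chi_k|^{n-1}\dd x\leq C(\log k)^{2-n}\to0.
\]
Given $\gamma\in Y$, let $\gamma_k=\gamma+\chi_k(c-\gamma)\in Y$. Since $p\leq n-1$,
\[
\|\gamma_k-\gamma\|_{W^{1,p}}\leq C\big(\|\chi_k\|_{W^{1,p}}+\|\chi_k\nabla\gamma\|_{L^p}\big)\to0.
\]

Let $B$ be a ball about $x_0$, of radius less than $k^{-2}$, with $B\cap\pr\dom\subset\Gamma$. Let $P$ be the union of $B\cap\dom$ with the component of $\{x\in\dom:\operatorname{dist}(x,Z)<k^{-2}\}$ that contains $Z\setminus\{x_0\}$. This is a network attached to $\Gamma$, and $\gamma_k=c$ on it. Every $\gamma'\in\mathcal N$ lies on one side of $c$. By Lemma \ref{network} and the choice of $\delta$, we have $\gamma_k\in O(\Gamma,m,c)$. This proves density.

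Intersect the sets $O(\Gamma,m,c)$ over all $m$, both values of $c$, and all $\Gamma$ in a countable base of $\pr\dom$. The result is a dense $G_\delta$ subset of $Y$. Suppose that $\gamma$ belongs to it, and that $\gamma'$ satisfies the hypotheses in \eqref{unique}. We may shrink $\Gamma$ to an element of the base. For one of the two values of $c$, we have $\gamma'\in\mathcal N$ for all large $m$. Hence $\rho(\gamma,\gamma')=0$, and $\gamma'=\gamma$.
\end{proof}

\end{document}
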